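\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand\R{\mathbb{R}}
\newcommand\G{\mathcal{G}}
\newcommand\U{\mathcal{U}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cK{\mathcal{K}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Diffusion waves and permanent spikes]{Diffusion waves of arbitrary mass and permanent spikes in a one-dimensional aggregation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of $u_t=u_{xx}-(u(K'*u))_x$ on the line, where $K'\in L^1(\R)$ need not have any symmetry. If $\int_{|x|>R}|K'|\,dx=o(1/\log R)$, then every solution, whatever its mass, decays like the heat kernel and converges to a linear or nonlinear diffusion wave. This condition is sharp. We construct a smooth kernel with $\int_{|x|>R}|K'|\,dx=O(1/\log R)$ and a solution which stays concentrated in moving spikes for all time. In particular, the question of Karch and Suzuki whether all solutions decay for every integrable kernel has a negative answer.
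\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior, as $t\to\infty$, of solutions to the problem
\begin{equation}\label{eq}
u_t=u_{xx}-\big(u(K'*u)\big)_x\quad (x\in\R,\ t>0),\qquad u(x,0)=u_0(x),
\end{equation}
with $K'\in L^1(\R)$ and $0\le u_0\in L^1(\R)\cap L^2(\R)$. The choice $K(x)=e^{-|x|}/2$ gives the parabolic-elliptic model of chemotaxis. Kernels $K'$ which are not odd describe nonreciprocal interactions and include nonlocal versions of the viscous Burgers equation.

Karch and Suzuki \cite[Thm.~2.1]{KS} proved that \eqref{eq} has a unique global solution $u\in C([0,\infty),L^1\cap L^2)$. It is nonnegative, regular for $t>0$, and conserves the mass $\|u(t)\|_1$. Their main result \cite[Thm.~2.5]{KS} is conditional. If a solution of mass $M$ satisfies
\begin{equation}\label{decay}
\|u(t)\|_p\le Ct^{-(1-1/p)/2}\qquad\text{for all } t>0,\ p\in[1,\infty],
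\end{equation}
then, with $A=\int_\R K'\,dx$,
\begin{equation}\label{asym}
\lim_{t\to\infty}t^{(1-1/p)/2}\|u(t)-\U_{M,A}(t)\|_p=0\qquad\text{for all } p\in[1,\infty].
\end{equation}
Here $\U_{M,A}$ is the self-similar solution of $U_t=U_{xx}-A(U^2)_x$ with datum $M\delta_0$, which is a multiple of the heat kernel when $A=0$. They verified \eqref{decay} when $M\|K'\|_1$ is small, and left open whether it always holds.

Further results under smallness assumptions are due to Ca\~nizo, Carrillo and Schonbek \cite{CCS}. Carrillo, G\'omez-Castro, Yao and Zeng \cite{CGYZ} removed smallness for bounded odd $K'$, and obtained rates of convergence under further assumptions. Recently, Karch and Soga \cite{KSo} proved \eqref{decay} and \eqref{asym} for odd $K'\in L^1(\R)$ with $\sup|xK'(x)|<\infty$. Both works, which also treat higher dimensions, require a finite second moment. Both rest on the free energy, which is not available unless $K'$ is odd. In particular, they do not reach the Burgers case $A\ne0$.

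Here we obtain \eqref{decay} and \eqref{asym} without smallness, symmetry or moments of $u_0$, under a logarithmic condition on the tail of $K'$. We also show that this condition has the optimal order.

\subsection*{Notation}
We write $k=K'$, $b=k*u$ and $F(x,t)=\int_{-\infty}^xu(y,t)\,dy$. The norm of $L^p(\R)$ is $\|\cdot\|_p$, and $\G(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t}$. We fix an even function $\chi\in C_c^\infty((-1,1))$, nonincreasing on $[0,\infty)$, with $\chi=1$ on $[-\frac12,\frac12]$. Positive constants $c,C$ may change from line to line. Other symbols are local to each section.

\section{Results and comments}

We measure the tail of the kernel by
\[
\Theta(R)=\int_1^R\Big(\sup_{y\in\R}\int_{|x-y|\le r,\ |x|>R}|K'(x)|\,dx\Big)\frac{dr}{r}.
\]
Clearly,
\begin{equation}\label{Theta}
\Theta(R)\le\min\Big\{\log R\int_{|x|>R}|K'|\,dx,\ \ 2R\sup_{|x|>R}|K'(x)|\Big\}.
\end{equation}

\begin{theorem}[Decay and self-similar asymptotics]\label{thmA}
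There is an absolute constant $c_0>0$ with the following property. Let $K'\in L^1(\R)$ and $M>0$. Assume that either
\begin{itemize}
\item[i.] $M\limsup_{R\to\infty}\Theta(R)<c_0$, or
\item[ii.] $K'$ is odd.
\end{itemize}
Then every solution of \eqref{eq} of mass $M$ satisfies \eqref{decay}, with $C=C(K',M)$, and \eqref{asym}.
\end{theorem}

\begin{rem}
By \eqref{Theta}, assumption i holds for \emph{every} mass if $\int_{|x|>R}|K'|\,dx=o(1/\log R)$, or if $K'(x)=o(1/|x|)$. This covers all kernels with $\int|K'|\log(2+|x|)\,dx<\infty$, and all integrable kernels which are monotone near $\pm\infty$. Case ii is much easier. It removes the additional assumptions from the one-dimensional decay results of \cite{CGYZ,KSo}.
\end{rem}

Next, we show that $o(1/\log R)$ cannot be replaced by $O(1/\log R)$.

\begin{theorem}[Permanent spikes]\label{thmB}
There exist a bounded kernel $K'\in L^1(\R)\cap C^\infty(\R)$ with
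\begin{equation}\label{logtail}
\int_{|x|>R}|K'(x)|\,dx\le\frac{C}{\log R}\qquad\text{for all } R\ge2,
\end{equation}
a nontrivial datum $0\le u_0\in C_c^\infty(\R)$, and a function $\Gamma\in C^1([0,\infty))$ such that the solution of \eqref{eq} satisfies
\[
\lim_{R\to\infty}\ \sup_{t\ge0}\int_{|x-\Gamma(t)|>R}u(x,t)\,dx=0 .
\]
In particular, $\inf_{t\geq 0}\|u(t)\|_p>0$ for every $p$, and both \eqref{decay} and \eqref{asym} fail.
\end{theorem}

\begin{rem}
Thus Theorem \ref{thmA} becomes false if $c_0$ is replaced by a large constant. We do not determine the best $c_0$. Moreover, the condition $\int|K'|\log^\theta(2+|x|)\,dx<\infty$ guarantees the decay of all solutions if and only if $\theta\ge1$.
\end{rem}

\begin{rem}
The mechanism behind Theorem \ref{thmB} is the following. A small distant bump of $K'$ creates a weak barrier, which moves together with the spikes. A suitable oscillation of the barrier on many time scales makes it almost impermeable (Section~\ref{s:bar}). The spikes form a chaotic system, and one of its orbits performs all the required oscillations (Sections~\ref{s:ode} and~\ref{s:spike}).
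\end{rem}

\begin{rem}
Several ideas are borrowed. The reduction to a compact solution of minimal mass follows the scheme of Kenig and Merle \cite{KM}. Transport of diffusing particles by a moving force is known as stochastic Stokes drift \cite{JL}. Multiscale oscillations were used to construct singular linear parabolic phenomena in \cite{KW,CS}. Section~\ref{s:ode} uses a version of Smale's horseshoe \cite{Sm}, and programming a nonlinearity to perform a prescribed task is in the spirit of \cite{Tao}.
\end{rem}

\section{Optimal $L^p$-decay of solutions -- proof of Theorem \ref{thmA}}

In this section, solutions have mass at most $M$. Constants may depend on $k$ and $M$ unless they are called absolute. The first lemma collects estimates from \cite{KS}.

\begin{lemma}\label{l:basic}
Every solution satisfies $\|u(t)\|_2\le C(1+t^{-1/4})$ for $t>0$ and $\|u(t)\|_{W^{1,\infty}}\le C$ for $t\ge1$. There is $\eta>0$ such that $\|u(t_0)\|_2\le\eta$ implies $\|u(t)\|_2\le C(t-t_0)^{-1/4}$ for $t>t_0$.
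\end{lemma}

\begin{proof}
Since $\|u\|_4^2\le CM\|u_x\|_2$, we can choose $\tilde k\in C_c^\infty(\R)$ so close to $k$ in $L^1$ that $|\int uu_x\,(k-\tilde k)*u|\le\frac12\|u_x\|_2^2$. Moreover, $\|\tilde k*u\|_\infty\le C$, $\|\tilde k*u-u\int\tilde k\|_\infty\le C\|u_x\|_2$ and $\int u^2u_x=0$. Hence
\[
\frac{d}{dt}\|u\|_2^2\le-\|u_x\|_2^2+C\|u\|_2\|u_x\|_2\min\{1,\|u_x\|_2\}.
\]
Both $L^2$-estimates now follow from the Nash inequality $\|u\|_2^6\le C\|u\|_1^4\|u_x\|_2^2$. The Duhamel formula and $\|bu\|_{p/2}\le\|k\|_1\|u\|_p^2$ give a bound in $L^4$ and then in $L^\infty$. The bound for $u_x$ follows from $\|(bu)_x\|_\infty\le C\|u_x\|_\infty$ and the singular Gronwall lemma.
\end{proof}

It suffices to find $T=T(k,M)$ such that
\begin{equation}\label{goal}
\text{every solution satisfies } \|u(t_0)\|_2\le\eta \text{ for some } t_0\le T.
\end{equation}
Indeed, Lemma \ref{l:basic} then gives $\|u(t)\|_2\le Ct^{-1/4}$ for all $t>0$. The same two applications of the Duhamel formula give $\|u(t)\|_4\le Ct^{-3/8}$ and $\|u(t)\|_\infty\le Ct^{-1/2}$. This yields \eqref{decay}, and \eqref{asym} follows from \cite[Thm.~2.5]{KS}.

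\begin{proof}[Proof of Theorem \ref{thmA} in case ii]
We truncate the free energy used in \cite{CGYZ}. The function $K(x)=\int_{-\infty}^xk$ is even and bounded. Put $V=K*u$, $j=u_x-bu=e^V(ue^{-V})_x$, and
\[
E=\int_\R\Big((u+\theta)\log(1+u/\theta)-u-\tfrac12uV\Big)dx,\qquad 0<\theta<1.
\]
For $t\ge1$ we have $|E|\le C(\theta)$ and
\[
E'=-\int_\R\frac{j(j-\theta b)}{u+\theta}\,dx\le-c\|j\|_2^2+\frac\theta2\|b\|_2^2\le-c\|u\|_2^6+C\theta,
\]
by the Nash inequality for $ue^{-V}$. For small $\theta$, the function $E$ decreases at a fixed rate as long as $\|u\|_2>\eta$. This proves \eqref{goal}.
\end{proof}

From now on, we assume i and suppose that \eqref{goal} fails for every $T$. Call a solution \emph{persistent} if $\|u(t)\|_2>\eta$ for all $t\geq0$. By Lemma \ref{l:basic}, all other solutions tend to zero in $L^2$.

\begin{lemma}[Compactness]\label{l:min}
There is a positive solution $u$ of mass $M_*\le M$, regular and bounded in $W^{1,\infty}$ for $t\ge0$, with the following property. For any times $t_n\ge0$, a subsequence of suitable translates of $u(t_n)$ converges in $L^1\cap L^\infty$ to a strictly positive function.
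\end{lemma}

\begin{proof}
Let $u_n$ be solutions with $\|u_n(t)\|_2>\eta$ on $[0,n]$. We claim that, for suitable $x_n$, a subsequence of $u_n(x+x_n,t+1)$ converges locally uniformly to a persistent solution.

For $j\in\mathbb N$ and $n>j$, choose $x_n^j$ with $u_n(x_n^j,j+1)\ge\eta^2/M$. By Lemma \ref{l:basic} and a diagonal argument, we may assume that $u_n(x+x_n^j,t+1)\to v^j(x,t)$ locally uniformly, and that each difference $x_n^j-x_n^l$ has a limit in $[-\infty,\infty]$. Dominated convergence in the Duhamel formula shows that $v^j$ is a solution. Since $v^j(0,j)\ge\eta^2/M$, the Lipschitz bound gives $\|v^j(j)\|_1\geq c$ and $\|v^j(j)\|_2\ge c$. Call $j$ and $l$ equivalent if $x_n^j-x_n^l$ stays bounded. By the Fatou lemma, there are at most $M/c$ classes, so one of them is infinite. The solutions $v^j$ in this class are translates of one solution, which therefore does not tend to zero in $L^2$. This proves the claim.

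So persistent solutions exist. The claim, applied to a minimizing sequence, gives a persistent solution $v$ of minimal mass $M_*$. Apply the claim once more, to $v(\cdot,t_n+\cdot)$. The limit has mass $M_*$ by minimality, and it is positive for $t>0$ by the strong maximum principle. As no mass is lost, $v(\cdot+x_n,t_n+2)$ converges in $L^1$, and hence uniformly by the Lipschitz bound. Take $u(t)=v(t+2)$.
\end{proof}

Fix this solution and define $X(m,t)$, for $0<m<M_*$, by $F(X(m,t),t)=m$. Then
\begin{gather}
\sup_{t\ge0}|X(m',t)-X(m,t)|<\infty\qquad\text{for all } m,m'\in(0,M_*),\label{T1}\\
\eps(m):=\sup_{t\ge0}\big(\|b\one_{\{F\le m\}}\|_1+\|b\one_{\{F\le m\}}\|_\infty\big)\to0\qquad\text{as } m\to0.\label{T2}
\end{gather}
Indeed, along any sequence from Lemma \ref{l:min} and after translation, $X(m,t_n)$ converges, $X(m_n,t_n)\to-\infty$ if $m_n\to0$, and $b(t_n)$ converges in $L^1\cap C_0$.

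Assumption i is used only in the next lemma. We write $Q_r(x_0,t_0)=[x_0-r,x_0+r]\times[t_0-r^2,t_0]$, where $t_0\ge r^2$.

\begin{lemma}[Local bound]\label{l:loc}
There are an absolute constant $C_0$ and a number $\bar m>0$ such that, if $F\le\bar m$ on $Q_r(x_0,t_0)$, then
\[
u(x_0,t_0)\le\frac{C_0h}{r},\qquad\text{where}\quad h=\max_{t_0-r^2\le t\le t_0}\int_{x_0-r}^{x_0+r}u\,dx .
\]
\end{lemma}

\begin{proof}
Let $d=r-\max\{|x-x_0|,\sqrt{t_0-t}\}$, and let $du$ attain its maximum over $Q_r(x_0,t_0)$ at $(x_1,t_1)$. Suppose that this maximum exceeds $C_0h$. Put $\lambda=u(x_1,t_1)$ and $\rho=C_0h/(4\lambda)<d(x_1,t_1)/4$. Then $u\le2\lambda$ on $Q_{2\rho}(x_1,t_1)$.

With $y=x-x_1$ and $\tau=t_1-t$, test the equation with $\chi(y/\rho)\chi(\tau/\rho^2)\G(y,\tau)$. This gives, with absolute constants here and below,
\begin{equation}\label{loc1}
\lambda\le\frac{Ch}{\rho}+C\lambda I=\Big(\frac{4C}{C_0}+CI\Big)\lambda,\qquad I=\iint_{Q_\rho(x_1,t_1)}|b|\,\frac{e^{-y^2/8\tau}}{\tau}\,dx\,dt .
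\end{equation}
Let $R_0>1$. If $\rho\le R_0$, then $I\le CR_0\eps(\bar m)$. If $\rho>R_0$, split $b=b_1+b_2$ with $b_1=(k\one_{\{|x|\le\rho\}})*u$. We have $|b_1|\le2\lambda\|k\|_1$ on $Q_\rho(x_1,t_1)$. We estimate $b_2$ by its supremum for $\tau\le1$, and by its integrals over intervals of length $2\sqrt\tau$ for $\tau\ge1$. Since $h\le\bar m$, we get
\[
I\le C\Big(C_0\bar m\|k\|_1+\sup u\int_{|x|>R_0}|k|\,dx+M\Theta(\rho)\Big).
\]
Choose $C_0$ large and $c_0$ small, both absolute, then $R_0$ large, and finally $\bar m$ small. Then \eqref{loc1} gives $\lambda<\lambda$, a contradiction.
\end{proof}

Put $U(m,t)=u(X(m,t),t)$ and $B(m,t)=b(X(m,t),t)$. From $F_t=u_x-bu$ we get
\begin{equation}\label{lagr}
X_m=1/U,\qquad X_t=-U_m+B .
\end{equation}
Choose $T_n\to\infty$ such that the time averages of $U$, $B$, $|B|$ over $[0,T_n]$ converge weakly-$*$ in $L^\infty(0,M_*)$ to $\bar U$, $\bar B$, $\nu$. By \eqref{T1} and \eqref{lagr}, the distribution $\bar B-\bar U'$ is a constant, namely the mean velocity of $X$. Replacing $u(x,t)$ and $k(x)$ by $u(-x,t)$ and $-k(-x)$ if necessary, we may assume that it is nonnegative. Since $U^2\le2m\|u_x\|_\infty$, we have $\bar U(0)=0$, and so
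\begin{equation}\label{S}
\bar U(m)\le S(m):=\int_0^m\nu\,dm' .
\end{equation}
Moreover, $\int_{m/2}^mU\,dm'\ge(m/2)^2/(X(m,t)-X(m/2,t))$ by the Schwarz inequality. Hence \eqref{T1} and \eqref{S} show that $S(m)>0$ for all $m>0$.

\begin{lemma}\label{l:key}
If $\bar m$ is small enough, then $S(m+h)-S(m)\le\frac18S(m+2h)$ for all $m,h>0$ with $m+2h\le\bar m$.
\end{lemma}

\begin{proof}
In this proof, $c$ and $C$ are absolute. Let $J=[\alpha,\alpha+h]$ range over the intervals $[m+h,m+2h]$ and $[m-h,m]$, the latter being omitted if $m\le h$. Put
\[
e(t)=\sum_J\int_J\big(h^{-2}U+h^{-1}|B|\big)\,dm'.
\]
Call a closed time interval $I$ of length $r^2$ \emph{critical} if, for some $J$,
\[
\min_{t\in I}X(\alpha+h,t)-\max_{t\in I}X(\alpha,t)\le r .
\]
We claim that then $\int_Ie\,dt\ge cr$. Let $X_1(t)$ and $X_2(t)$ be averages of $X(\cdot,t)$, with smooth weights, over the first and the last third of $J$. By \eqref{lagr}, $|X_i'|\le Ce$. This proves the claim if $X_1$ or $X_2$ oscillates by more than $r$ on $I$. Otherwise, $X_2-X_1\le3r$ throughout $I$. Then the integral of $1/U$ over the middle third of $J$ is at most $3r$. The Schwarz inequality gives $e\ge1/(27r)$ on $I$, and the claim follows again.

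Let $t_0=0$, and let $t_{j+1}$ be the first time for which $[t_j,t_{j+1}]$ is critical. The differences $t_{j+1}-t_j$ are bounded by \eqref{T1}. Also $t_j\to\infty$, because $X$ is continuous and strictly increasing in $m$. Let $t_j<t<t_{j+1}$, $r=\sqrt{t-t_j}$, and $m\le F(x,t)\le m+h$. Since $[t_j,t]$ is not critical, we have $m-h\le F\le m+2h$ on $Q_r(x,t)$. Lemma \ref{l:loc} gives $u(x,t)\le3C_0h/r$. Consequently,
\begin{align*}
\int_{t_j}^{t_{j+1}}\!\!\int_m^{m+h}|B|\,dm'dt&=\int_{t_j}^{t_{j+1}}\!\!\int_{\{m\le F\le m+h\}}u|b|\,dx\,dt\\
&\le C\eps(\bar m)h\sqrt{t_{j+1}-t_j}\le C\eps(\bar m)h\int_{t_j}^{t_{j+1}}e\,dt .
\end{align*}
Summing over $j$, averaging in time and using \eqref{S}, we obtain
\[
S(m+h)-S(m)\le C\eps(\bar m)\sum_J\int_J(h^{-1}\bar U+\nu)\,dm'\le C\eps(\bar m)S(m+2h).
\]
It remains to apply \eqref{T2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} in case i]
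Choose $\bar m/2=m_0>m_1>\dots>0$ with $S(m_j)=2^{-j}S(m_0)$, and put $h_j=m_j-m_{j+1}$. Lemma \ref{l:key} gives $S(m_j+h_j)\ge4S(m_j)>S(m_{j-1})$. Hence $h_j>h_{j-1}$ for all $j\ge1$, which contradicts $\sum h_j<\infty$. This proves \eqref{goal}.
\end{proof}

\section{Oscillating barriers}\label{s:bar}

This section is linear. We consider a diffusion
\begin{equation}\label{sde}
dX_t=b(X_t,t)\,dt+\sqrt2\,d\mathcal B_t,
\end{equation}
where $\mathcal B$ is a Brownian motion and $b$ is bounded, continuous, and Lipschitz in $x$.

\begin{prop}\label{p:bar}
There are $c,C_*>0$ such that, for each large $L$, there exist $w\in[L^{3/4},L]$ and a smooth function $g$ with $|g|\le2L$ and $|g'|\le L^{-1/2}$, with the following property. Suppose that $h\in C^1$, $|h'|\le L^{-2}$, and
\[
b(x,t)\le L^{-2}-\frac{C_*}{w\log L}\one_{\{|x-h(t)-g(t)|\le w\}}\qquad\text{for } |x-h(t)|\le4L .
\]
If $X-h\le-4L$ at a stopping time, then $X-h$ reaches $4L$ within the next $T$ units of time with probability at most $Te^{-c\log^2L}$.
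\end{prop}

We build a supersolution of the backward equation, one group of scales at a time. Fix a small $\eps>0$ and let $b_\rho=-\eps\rho^{-1}\one_{[-\rho,\rho]}$. Below, $0<\rho,\mu\le1\le A,Q$.

A \emph{profile of ratio} $R>1$ is a continuous function $\phi(x,t)$ on $[-2,l]\times\R$, where $1\le l\le3$, which is smooth off finitely many smooth curves $x=x_j(t)$, has bounded $\phi_t,\phi_x,\phi_{xx}$ there, and satisfies
\[
\phi(-2,t)=0,\quad\phi(l,t)=\mathrm{const},\quad\phi_x(-2,t)\le1,\quad\phi_x(l,t)\ge R .
\]
Note that the ratio of a profile may always be lowered.

A \emph{barrier with data} $(R,\rho,Q,\mu)$ consists of a profile $\phi$ of ratio $R$ and a smooth function $g$ with $|g|\le2$ and $|g'|\le\rho^{-2}$, such that $\phi_x$ has only downward jumps and
\[
Q^{-1}\le\phi_x\le Q,\qquad\phi_t+\phi_{xx}+b_\rho(x-g(t))\phi_x\le-\mu\phi_x\quad\text{a.e.}
\]

An \emph{amplifier from $R$ to $R'$ with data} $(A,Q,\mu)$ consists of a profile $\Phi$ of ratio $R'$ with $l=2$ and a smooth function $g$ with $|g|\le1$ and $|g'|\le A$. We require that $\Phi_x(g(t)+,t)\le R\,\Phi_x(g(t)-,t)$, and that, off the curve $x=g(t)$, the function $\Phi$ is smooth and
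\[
Q^{-1}\le\Phi_x\le Q,\qquad|\Phi_t|+|\Phi_{xx}|\le A\Phi_x,\qquad\Phi_t+\Phi_{xx}\le-\mu\Phi_x .
\]

\begin{lemma}[Gluing]\label{l:glue}
A barrier $(\phi,g_0)$ with data $(R,\rho_0,Q_0,\mu_0)$ and an amplifier $(\Phi,g)$ from $R$ to $R'$ with data $(A,Q,\mu)$ yield a barrier with data $(R',r\rho_0,RQQ_0,\mu)$, where $r=\mu_0/(10AQ_0^2)$.
\end{lemma}

\begin{proof}
Put $y=(x-g(t))/r-2$ and $d=r(\phi(l,t)/R-l-2)$, so that $|d|\le\frac12$. For $-2\le x\le2-d$, define
\[
\tilde\phi(x,t)=\begin{cases}\Phi(x,t),&y\le-2,\\ \Phi\big(g(t)+\frac rR\phi(y,t/r^2),t\big),&-2\le y\le l,\\ \Phi(x+d,t),&y\ge l,\end{cases}
\qquad\tilde g(t)=g(t)+r\big(2+g_0(t/r^2)\big).
\]
The function $\tilde\phi$ is continuous. In the middle zone $\tilde\phi_x=\Phi_x\phi_x/R$, so all jumps of $\tilde\phi_x$, including those at $y=-2$ and $y=l$, are downward. In this zone, the chain rule and $R\le Q_0$ give
\[
\frac{\tilde\phi_t+\tilde\phi_{xx}}{\tilde\phi_x}+b_{r\rho_0}(x-\tilde g)\le-\frac{\mu_0}{r}+\frac{2AR}{\phi_x}+A+\frac{A\phi_x}{R}\le-6AQ_0^2\le-\mu .
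\]
In the other two zones we use $b_{r\rho_0}\le0$. Finally, $|\tilde g|\le2$ and $|\tilde g'|\le A+\rho_0^{-2}/r\le(r\rho_0)^{-2}$.
\end{proof}

\begin{lemma}[Weak barriers]\label{l:weak}
There are $B_*,c,C>0$ such that, for $0<B\le B_*$, there is an amplifier from $1+B$ to $1+(1+c)B$ with data $(e^{C/B},2,cB)$.
\end{lemma}

\begin{proof}
For a small $a>0$ and a large integer $J$, let
\[
g(t)=a\sum_{j=J}^{2J}2^{-j/2}\sin(2^jt),\quad\Delta=g(t+\tau)-g(t),\quad\cK(t)=\int_0^1\chi(\tau)\G_x(\Delta,\tau)\,d\tau .
\]
Since $|\Delta|\le Ca\min\{\sqrt\tau,2^J\tau\}$, we have $\int_0^1|\G_x(\Delta,\tau)|\,d\tau\le CJ$. The Taylor formula gives
\[
\sqrt{4\pi}\,\cK(t)=\int_0^1\chi(\tau)\Big(-\frac{\Delta}{2\tau^{3/2}}+\frac{\Delta^3}{8\tau^{5/2}}\Big)d\tau+O(a^5J).
\]
Let $\langle\cdot\rangle$ denote the mean in $t$. We have $\Delta=2a\sum_j2^{-j/2}\sin(2^{j-1}\tau)\cos(2^j(t+\tau/2))$, so $\langle\Delta\rangle=0$. Only the resonances $2^j+2^j=2^{j+1}$ contribute to $\langle\Delta^3\rangle$, and
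\[
\langle\Delta^3\rangle=3\sqrt2\,a^3\sum_{j=J}^{2J-1}2^{-5j/2}\frac{d}{d\tau}\sin^4(2^{j-1}\tau).
\]
After an integration by parts against the decreasing function $\chi(\tau)\tau^{-5/2}$, each $j$ contributes at least $ca^3$. We fix $a$ so small that $\langle\cK\rangle\ge c_1J$ with $c_1>0$.

Let $\theta>0$ be a small constant, let $B\le\theta^2$ be small, and put
\[
J=\lfloor\theta/B\rfloor,\qquad q(t)=B\big(1+B\cK(t)-\theta^{3/2}\big).
\]
Then $q=B(1+O(\theta))$ and $\langle q\rangle\ge B(1+c_1\theta/2)$. Let $\tilde\G(x,\tau)=\chi(x)\chi(\tau)\G(x,\tau)$, extended by zero to $\tau\le0$. Then $(\partial_\tau-\partial_x^2)\tilde\G=\delta_{(0,0)}+\psi$, where $\psi\in C_c^\infty(\R^2)$ and $\iint\psi=-1$. Define $\Phi=U(x)+E(x,t)$ by
\begin{gather*}
E(x,t)=-\int_0^1\tilde\G(x-g(t+\tau),\tau)\,q(t+\tau)\,d\tau,\\
U''=-\langle q\rangle\int\psi(x,\tau)\,d\tau-\theta^2B,\qquad U(-2)=0,\quad U'(-2)=1 .
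\end{gather*}
The function $E$ vanishes near $x=\pm2$, and $U'(2)=1+\langle q\rangle-4\theta^2B\ge1+(1+c_1\theta/4)B$. Since $|g|\le C2^{-J/2}$ and $q$ has period $2\pi2^{-J}$, off the curve we have
\[
\Phi_t+\Phi_{xx}=U''+\int\psi(x-g(t+\tau),\tau)q(t+\tau)\,d\tau=-\theta^2B+O(2^{-J/2}B)\le-\tfrac12\theta^2B .
\]

To estimate $E_x$, we use $|\tilde\G_x|\le C/\tau$ for $\tau\ge4^{-J}$. For smaller $\tau$, we use $|\G_x(y-\Delta,\tau)-\G_x(y,\tau)|\le C2^J\tau^{-1/2}$ and $\int_0^\infty|\G_x(y,\tau)|\,d\tau=\frac12$ for $y\ne0$. This gives $|E_x|\le CBJ\le C\theta$, so $\frac12\le\Phi_x\le2$. It also gives the usual jump relation
\[
\Phi_x(g(t)\pm,t)=U'(g(t))\pm\frac{q(t)}2+\int_0^1\chi(\tau)\G_x(\Delta,\tau)q(t+\tau)\,d\tau .
\]
Thus $\Phi_x$ jumps by $q$, and $\Phi_x(g-,t)=1+B\cK+O(\theta^2)\ge q/B$, as required.

Finally, differentiation of $\cK(t)$ and of $E(g(t)+y,t)$ under the integral sign, with $|\partial_t\Delta|\le C8^J\tau$, shows that $|g'|+|q'|+|E_t|\le e^{CJ}$. The equation then bounds $E_{xx}$.
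\end{proof}

\begin{lemma}[Strong barriers]\label{l:strong}
There are $c,C>0$ such that, for $R\ge1+B_*$, there is an amplifier from $R$ to $\max\{R^{1+c},e^{(R-1)/2}\}$ with data $(CR^3,e^{CR},c)$.
\end{lemma}

\begin{proof}
Fix $\theta\in(0,\frac1{16})$ and $c>0$ with $(1-8\theta)(R-1)\ge(1+c)\log R$ for all $R\ge1+B_*$. Take $\zeta\in C_c^\infty((0,1))$ with $0\le\zeta\le1$ and $\int\zeta^2\ge1-\theta$. Let $H$ be continuous, with $H(y)=0$ for $y\le0$ and $H'(y)=e^{-(1+\theta)y}\chi(y/y_0)$ for $y>0$. Here $y_0$ is so large that $H_\infty=H(y_0)\ge1-\theta$. Note that $H''+H'\le-\theta H'$ for $y\ne0$. Put
\begin{gather*}
\lambda=(1-\theta)(R-1),\qquad v=C_1R^2,\qquad T=(1+\theta)/v,\\
U''=\lambda\big((1-2\theta)\zeta^2-\theta\big)U',\quad U(-2)=0,\quad U'(-2)=1,\qquad f=\lambda\zeta^2U',
\end{gather*}
where $C_1$ is large. Then $\log U'(2)\ge(1-8\theta)(R-1)$. For $0\le t\le T$, define
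\[
\Phi(x,t)=U(x)+v^{-1}f(x)\big[H\big(v(x-1+vt)\big)-H_\infty t/T\big].
\]
We have $\Phi(\cdot,0)=\Phi(\cdot,T)=U$, and the $T$-periodic extension is smooth across $t=0$. Choose a smooth $T$-periodic function $g$ with $|g|\le1$ and $|g'|\le Cv$, such that $g(t)=1-vt$ whenever $1-vt\in\operatorname{supp}\zeta$.

We have $|f'|\le C\lambda R\zeta U'$ and $|f''|\le C\lambda R^2U'$, with $C$ independent of $C_1$. Hence $2|f'|-\theta vf\le C\lambda R^2U'/v$. For large $C_1$, off the curve $x=g(t)$, we obtain
\begin{gather*}
(1-\theta)U'\le\Phi_x\le(2+\lambda)U',\\
\Phi_t+\Phi_{xx}\le U''-\frac{H_\infty f}{1+\theta}+(2|f'|-\theta vf)H'+\frac{|f''|}{v}\le-\frac{\theta\lambda}2U'\le-c\,\Phi_x .
\end{gather*}
The jump of $\Phi_x$ is at most $f(g)\le\lambda U'(g)\le(R-1)\Phi_x(g-,t)$. The remaining bounds follow directly from the formula for $\Phi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bar}]
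We start from the barrier given by $g=0$, $l=2$ and $\phi_x=\exp\int_{-2}^x(-b_1-\eps/4)$. It has data $(1+\eps,1,2,\eps/4)$. We glue it successively to amplifiers, in three stages.

First, we use Lemma \ref{l:weak} until the ratio exceeds $1+B_*$. The values of $B$ grow geometrically, so the numbers $\log A$ add up to at most $C/\eps$. Next, we use Lemma \ref{l:strong} as long as the ratio is less than $R_1=1+4\log(1/\eps)$. Finally, we use Lemma \ref{l:strong} with $R=R_1$ and then with $R=\eps^{-2}$.

There are $O(\log(1/\eps))$ steps. Always $\mu\ge c\eps$, and each step except the last one multiplies $Q$ by at most $\eps^{-C}$. So the final barrier has data satisfying
\[
R\ge e^{1/(3\eps^2)},\qquad\mu\ge c,\qquad\log(1/\rho)\le C/\eps+C\log^3(1/\eps)\le C_2/\eps .
\]
Take $C_*=4C_2$ and $\eps=C_*/\log L$, so that $\rho\ge L^{-1/4}$. Put $w=\rho L$ and take $Lg(t/L^2)$ as the function in the statement.

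In the time $t/L^2$, the process $(X-h)/L$ has drift at most $\mu+b_\rho(x-g)$ on $[-4,4]$. Extend the profile $\phi$ by $\frac14(x+4)_+^2-1$ for $x\le-2$, and by $\phi(l,t)+R(1-e^{l-x})$ for $x\ge l$. All jumps of $\phi_x$ are downward. Hence the space-time generator of the process, applied to $\phi$, is at most $2$ on $\{x<4\}$ in the sense of distributions. Moreover, $\phi+1$ is nonnegative, vanishes for $x\le-4$, and is at least $R/2$ at $x=4$. By It\^o's formula, applied after mollification, and optional stopping, the probability in question is at most $4T/(L^2R)$.
\end{proof}

\section{Steering a system of particles}\label{s:ode}

We now construct a particle system with an orbit that follows any given slow curve, even in the presence of small errors with memory. Vectors carry the maximum norm, and we put
\[
f^*(t)=\sup_{0\le t'\le t}e^{t-t'}|f(t')|,\qquad\text{so that}\quad(f^*)^*=f^*,\quad\int_0^t|f|\,dt'\le f^*(t).
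\]

\begin{prop}\label{p:ode}
There exist $N,W\ge5$, $\eps_0>0$, functions $k_{ij}\in C_c^\infty((-3W,3W))$ for $1\le i\ne j\le N$, and an affine map $q^0:[-2,2]\to(-W,W)^N$ with the following property. Let $\Gamma\in C^1$, $\Gamma(0)=0$ and $|\Gamma'|\le\eps_0$. Let $q\in C^1([0,\infty)\times[-2,2],\R^N)$ have a continuous derivative $\partial_s\partial_tq$ and satisfy $q(0,s)=q^0(s)$. Put $e_i=\partial_tq_i-\sum_{j\ne i}k_{ij}(q_i-q_j)$. Assume that
\begin{equation}\label{err}
|e|\le\eps_0\quad\text{and}\quad|\partial_se|\le\eps_0(\partial_sq)^*
\end{equation}
at every point $(t_*,s)$ such that
\begin{equation}\label{track}
\max_i|q_i(t,s)-\Gamma(t)|\le W\qquad\text{for } 0\le t\le t_* .
\end{equation}
Then there is $s$ for which \eqref{track} holds for all $t_*$.
\end{prop}

\begin{proof}
\emph{Step 1. A model system.} For $Z=(v,y,z,\gamma)\in\mathbb C\times\R^3$, consider the system $Z'=V(Z)$ given by
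\begin{gather*}
v'=(2\pi\mathrm i+1-|v|^2)v,\qquad y'=a\alpha_1(v)(h(z)-y),\\
z'=a\alpha_2(v)(z-y),\qquad\gamma'=\alpha_3(v)y .
\end{gather*}
Here $a=\log20$, and $h$ is smooth with $h(z)=\operatorname{sgn}z$ for $|z|\ge\frac14$. The functions $\alpha_j\ge0$ are smooth and depend only on $\arg v$ for $|v|\ge\frac12$. On $[0,1]$, the function $\alpha_j(e^{2\pi\mathrm it})$ has integral one and is supported in $(\frac{j-1}3,\frac j3)$.

Let $v\in[0.9,1.1]$, $|y|\le2$ and $|z-\sigma|\le\frac12$, where $\sigma=\pm1$. The time-one map sends $v$ into $[0.95,1.05]$. Near such points, its $v$-component depends only on $v$ and has derivative of norm at most $2$. Its other components are
\begin{equation}\label{map}
y_1=\sigma+\frac{y-\sigma}{20},\qquad z_1=20z-19y_1,\qquad\gamma_1=\gamma+y_1 .
\end{equation}
Meanwhile $|v|,|y|\le2$ and $|z|\le14$. The derivative of this map sends a vector $\xi$ with $|\xi|=\xi_z$ to a vector whose $z$-component is at least $19\xi_z$ and whose other components are at most $2\xi_z$ in modulus. Fix $C_1$ such that the linearized flow along these unit pieces of orbits has norm at most $C_1-1$.

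\emph{Step 2. Steering the model.} Let $|\Gamma'|\le\eps$, let $Z(t,s)$ be a family with $Z(0,s)=(1,0,s,0)$, and put $\xi=\partial_sZ$. Assume that
\begin{equation}\label{errZ}
|\partial_tZ-V(Z)|\le\eps,\qquad|\partial_s(\partial_tZ-V(Z))|\le\eps\xi^*
\end{equation}
as long as
\begin{equation}\label{dom}
|v|,|y|,|z|\le20,\qquad|\gamma-\Gamma|\le30 .
\end{equation}
We claim that, if $\eps$ is small, then \eqref{dom} holds forever for some $s$. We construct nested compact intervals $I_n$ and $C^1$ functions $t_n\ge n/2$ on $I_n$ such that \eqref{dom} holds up to the time $t_n(s)$, the function $z(t_n(s),s)$ maps $I_n$ onto $[-2,2]$, and at $t=t_n(s)$
\[
v\in[0.9,1.1],\quad|y|\le2,\quad|\gamma-\Gamma|\le20,\quad|\xi|=\xi_z>0,\quad\xi^*\le C_1\xi_z .
\]
Start with $I_0=[-2,2]$ and $t_0=0$. Given $I_n$, differentiation of $\operatorname{Im}v(t_n(s),s)=0$ gives $|t_n'|\le\xi_z$. All $\alpha_j(v)$ vanish at $t_n$. So along $t=t_n(s)$ we have $dz/ds\ge\xi_z/2$ and $|d(\gamma-\Gamma)/ds|\le2\xi_z$. Hence $\gamma-\Gamma$ oscillates by at most $16$ on $I_n$. Put $\sigma=-1$ if $\gamma-\Gamma\ge0$ somewhere on $I_n$, and $\sigma=1$ otherwise. Restrict $s$ to the subinterval on which $|z-\sigma|\le\frac12$.

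Let $t_{n+1}(s)$ be the time at which $v$ completes its next turn. By the Gronwall lemma, $t_{n+1}-t_n=1+O(\eps)$. During this turn, $Z$ and $\xi$ differ from the solutions of the model and of its linearization by $O(\eps)$ and $O(\eps)\xi_z(t_n)$, uniformly in $n$. Thus $|\xi(t_{n+1})|=\xi_z(t_{n+1})\ge18\xi_z(t_n)$, and
\[
\xi^*(t_{n+1})\le e^2C_1\xi_z(t_n)\le C_1\xi_z(t_{n+1}).
\]
By \eqref{map}, the increment of $\gamma-\Gamma$ differs from $\sigma$ by at most $\frac15$, so $|\gamma-\Gamma|\le20$ persists. The conditions on $v$ and $y$ persist as well. The new values of $z$ increase with $s$ and cover $[-2,2]$, which defines $I_{n+1}$. Any $s\in\bigcap I_n$ proves the claim.

\emph{Step 3. Pairwise interactions.} Write $\mathbf z=(v,y,z)\in\R^4$. We encode $Z$ by five particles, $q_1=\gamma$ and $q_{1+j}=\gamma+\mathbf z_j$. In the model, their velocities are smooth functions $V_i(\mathbf z)$. Every polynomial is a linear combination of powers of linear forms. So, on $\{|\mathbf z|\le21\}$, we can approximate $V_i$ in $C^1$, as closely as we wish, by a finite sum $\sum_lf_{il}(\lambda_{il}\cdot\mathbf z)$. For each pair $(i,l)$ we add a particle $q_{il}$, and we consider the system
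\[
q_i'=\sum_lf_{il}(q_i-q_{il}),\qquad q_{il}'=Ad_{il},\qquad d_{il}=q_i-q_{il}-\lambda_{il}\cdot\mathbf z,
\]
with a large constant $A$. The coefficients of the linear form $d_{il}(q)$ add up to zero, so it is a combination of the differences between $q_{il}$ and the other particles. After relabeling, the system has the form $q_i'=\sum_{j\neq i}k_{ij}(q_i-q_j)$.

Define $q^0(s)$ by $Z=(1,0,s,0)$ and $d=0$. Choose $W$ such that \eqref{dom} and $|d|\le1$ imply $|q_i-\Gamma|<W$ for all $i$. Cut off the functions $k_{ij}$ outside $[-2W-1,2W+1]$. Assume \eqref{err} with $\eps_0\le1$. As long as \eqref{dom} holds and $|d|\le1$, we have
\[
\partial_td=-Ad+O(1),\qquad\partial_t\partial_sd=-A\partial_sd+O\big(\xi^*+(\partial_sd)^*\big),
\]
with constants independent of $A$. For large $A$, this gives $|d|\le C/A<1$ and $(\partial_sd)^*\le C\xi^*/A$. Hence \eqref{errZ} holds if the approximation is close, $A$ is large and $\eps_0$ is small. Step 2 completes the proof.
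\end{proof}

\section{Permanent spikes -- proof of Theorem \ref{thmB}}\label{s:spike}

Let $N,W,\eps_0,k_{ij},q^0$ be given by Proposition \ref{p:ode}. We choose $\delta>0$ small, and then $\beta$ large depending on $\delta$. The constants $c,C$, and those implied by $O(\cdot)$, are independent of $\delta$, $\beta$ and time.

\medskip
\emph{Step 1. The kernel and the data.} Put
\[
P=20WN^2,\quad\ell=\beta^3,\quad a_i=i\ell+10Wi^2,\quad L_n=\beta^{10^n},\quad D_n=100L_n .
\]
For $n\ge1$, let $w_n$ and $g_n$ be given by Proposition \ref{p:bar} with $L=L_n$. The curve to be followed is
\[
\Gamma(t)=\sum_{n\ge1}(-1)^n\big(g_n(t)-g_n(0)\big).
\]
It is of class $C^1$, and
\begin{equation}\label{Gam}
|\Gamma'|\le2\beta^{-5},\qquad|\Gamma(t)-\Gamma(t')|\le6L_n\quad\text{for } |t-t'|\le L_n^2 .
\end{equation}
The kernel is $k=k_{\rm s}+k_{\rm p}+k_{\rm g}+k_{\rm w}+\sum_{n\ge1}k_n$, where
\begin{gather*}
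k_{\rm s}(x)=-\beta x\chi(x/2),\qquad k_{\rm p}(x)=\sum_{i\ne j}k_{ij}(x-a_i+a_j),\\
k_n(x)=-\frac{(-1)^nC_*}{w_n\log L_n}\,\chi\Big(\frac{(-1)^nx-D_n}{4w_n}\Big).
\end{gather*}
The functions $k_{\rm g}$ and $k_{\rm w}$ are smooth and odd, with derivatives bounded independently of $\beta$. On $(0,\infty)$ they are chosen as follows:
\begin{itemize}
\item $0\le k_{\rm g}\le1$, $k_{\rm g}=1$ on $[3P,\ell-3P]$, and $k_{\rm g}=0$ outside $[2P,\ell-2P]$;
\item $k_{\rm w}\le0$, $k_{\rm w}=-2N(1+\|k_{\rm p}\|_\infty)$ on $[(N-1)\ell+3P,3N\ell]$, and $k_{\rm w}=0$ outside $[(N-1)\ell+2P,4N\ell]$.
\end{itemize}
The part $k_{\rm s}$ holds each spike together, $k_{\rm p}$ moves the spikes, $k_{\rm g}$ equalizes their masses, $k_{\rm w}$ cancels outward forces, and the $k_n$ are the barriers.

The points $a_i-a_j=(i-j)(\ell+10W(i+j))$, $i\ne j$, are at least $20W$ apart, and each lies within $P/2$ of $(i-j)\ell$. Hence $k(a_i-a_j+x)=k_{ij}(x)$ for $|x|\le3W$. Moreover, $\hat k=k-k_{\rm s}$ satisfies $\|\hat k\|_{W^{3,\infty}}\le C$, and $xk(x)\le0$ for $|x|\ge2N\ell$. Since $\|k_n\|_1\le C/\log L_n$ and $k_n=0$ for $|x|\ge2D_n$, the kernel is integrable and satisfies \eqref{logtail} with some constant.

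Let $\varrho$ be a smooth even probability density supported in $[-\delta/2,\delta/2]$. For $s\in[-2,2]$, let $u$ be the solution with datum $\sum_i\varrho(x-a_i-q_i^0(s))$. It has mass $N$ and depends smoothly on $s$. Let $\chi_i(x,t)$ be the translate by $\Gamma(t)+a_i$ of a fixed smooth cutoff which equals $1$ on $[-W-4,W+4]$ and vanishes outside $[-W-5,W+5]$. Define
\[
m_i=\int\chi_iu\,dx,\qquad x_i=\frac1{m_i}\int x\chi_iu\,dx,\qquad q_i=x_i-a_i .
\]
With $\cL=\partial_t+\partial_x^2+b\partial_x$, the equation and the oddness of $k_{\rm s}$ give
\begin{equation}\label{centre}
\begin{split}
m_ix_i'={}&\iint\chi_i(x)\hat k(x-y)u(x)u(y)\,dx\,dy+E_i,\\
E_i={}&\frac12\iint\big(\chi_i(x)-\chi_i(y)\big)k_{\rm s}(x-y)u(x)u(y)\,dx\,dy\\
&+\int\big(2\partial_x\chi_i+(x-x_i)\cL\chi_i\big)u\,dx .
\end{split}
\end{equation}

We now fix $s$ and $t_*$ satisfying \eqref{track}, and we prove \eqref{err}. We call the intervals $[x_i-\delta,x_i+\delta]$ \emph{spikes}. Let $\omega(t)$ be the mass outside the spikes, and let $\omega_n(t)$ be the mass in $\{(-1)^n(x-\Gamma)\ge2D_n\}$. Put $\sigma_i=m_1+\dots+m_i-i$, $\sigma_0=0$ and $p=10^5$. We first show that, on $[0,t_*]$,
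\begin{equation}\label{H}
\omega\le\beta^{-p},\qquad\omega_n\le L_n^{-p}\quad(n\ge1),\qquad|\sigma_i|\le\delta\,i(N-i)\quad(0<i<N).
\end{equation}
These inequalities hold at $t=0$. The drift is bounded, so $u$ has Gaussian tails on $[0,t_*]$, and the second inequality is automatic for all but finitely many $n$. By continuity, it suffices to assume \eqref{H} on an initial time interval and to derive strict inequalities there. This is done in Steps 2--5. We use the process \eqref{sde} with $X_0$ of density $u_0/N$. Then $X_t$ has density $u(t)/N$. We put $Y=X-\Gamma$.

\medskip
\emph{Step 2. The drift.} By \eqref{H}, $m_i=1+O(\delta)\ge\frac34$. The integrands in $E_i$ vanish if $x$ or $y$ is within $2\delta$ of some $x_j$. Hence $|E_i|\le C\beta\omega$ and $|x_i'|\le C$. The mass outside the spikes contributes $O(\beta\omega)$ to $b$ and $b_x$. The choice of $k$ therefore gives
\begin{align}
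&b-x_i'=-\beta m_i(x-x_i)+O(1),\quad b_x\le-\beta/2&&\text{if } |x-x_i|\le\tfrac12,\label{d1}\\
&(b-x_i')\operatorname{sgn}(x-x_i)\le C&&\text{if } |x-x_i|\le6P,\label{d2}\\
&b=m_i-m_{i+1}+O(\beta\omega)&&\text{if } x-\Gamma\in J_i,\label{d3}\\
&b\le C\beta\omega&&\text{if } x-\Gamma\ge a_N+4P,\label{d4}
\end{align}
where $J_i=[a_i+4P,a_{i+1}-4P]$ for $0<i<N$. In \eqref{d3}, the spikes act only through $k_{\rm g}$. In \eqref{d4}, either the action of the first spike through $k_{\rm w}$ dominates all positive contributions of the spikes, or every spike is at distance at least $2N\ell$. Symmetrically, $b\ge-C\beta\omega$ if $x-\Gamma\le a_1-4P$.

Let $n\ge2$ be even. Odd $n$ are treated by reflection, here and in Step 3. Put
\[
h_n=D_n-g_n(0)+\sum_{j>n}(-1)^j\big(g_j-g_j(0)\big).
\]
Then $|h_n'|\le L_n^{-2}$ and $|\Gamma+D_n-h_n-g_n|\le5L_{n-1}$. We claim that
\begin{equation}\label{d5}
b\le L_{n+2}^{-2}-\frac{C_*}{w_n\log L_n}\one_{\{|x-h_n-g_n|\le w_n\}}\qquad\text{if } x-\Gamma\ge D_n/2 .
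\end{equation}
Only the mass to the right of $x-2N\ell$ contributes positively to $b$. This mass is at most $\omega_{n-2}$, or at most $\omega$ if $n\le2$. By \eqref{H}, its contribution is at most $L_{n+2}^{-2}$. The negative term is the action of the spikes through $k_n$. Indeed, they carry mass at least one, they lie within $2N\ell$ of $\Gamma$, and $5L_{n-1}+2N\ell\le w_n$.

\medskip
\emph{Step 3. The tails.} Let $\tau_n$ be the supremum, over time intervals $I$ of length at most one, of the probability that $(-1)^nY\ge2D_n$ somewhere in $I$. Consider the $T_n=L_{n+2}^3$ units of time preceding $I$, or all earlier times $t\geq0$ if there are fewer. There are three cases.

First, $Y\le D_n/2$ at some moment of this period. This is certain if the period contains $t=0$. By \eqref{d5} and Proposition \ref{p:bar}, the probability of then reaching $2D_n$ by the end of $I$ is at most $2T_ne^{-c\log^2L_n}$.

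Second, $Y\ge2D_{n+2}$ at some moment. This has probability at most $2T_n\tau_{n+2}$.

Third, $Y$ stays in $[D_n/2,2D_{n+2}]$ for the time $T_n$. By \eqref{Gam} and \eqref{d5}, this is impossible if $\sqrt2\mathcal B$ has an increment below $-300L_{n+2}$ over a subinterval of length $L_{n+2}^2$. By independence, this case has probability at most $e^{-cL_{n+2}}$. Altogether,
\[
\tau_n\le2T_ne^{-c\log^2L_n}+2T_n\tau_{n+2}+e^{-cL_{n+2}} .
\]
The inequality $\tau_n\le L_n^{-2p}$ holds for large $n$, because the drift is bounded. By downward induction, it holds for all $n\ge1$. Thus $\omega_n\le NL_n^{-2p}<L_n^{-p}$.

\medskip
\emph{Step 4. Concentration in the spikes.} Let $y=x-x_i(t)$ and $V=e^{\beta y^2/8}$. By \eqref{d1},
\begin{equation}\label{V}
\cL V\le\Big(\frac\beta2-\frac{\beta^2y^2}{16}\Big)V\le\min\Big\{\frac\beta2V,\,2\beta\Big\}\qquad\text{for } |y|\le\tfrac12 .
\end{equation}
Say that $X$ is \emph{captured} when $|X-x_i|\le\delta/2$ for some $i$. It is captured at $t=0$. By \eqref{V}, a captured particle leaves its spike within the time $T_0=L_2^3=\beta^{300}$ with probability at most
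\begin{equation}\label{esc}
\big(e^{\beta\delta^2/32}+2\beta T_0\big)e^{-\beta\delta^2/8}\le\beta^{-3p}.
\end{equation}

From any position with $|Y|\le2D_2$, with probability at least $c$, the particle is captured or leaves this region within the time $L_2^2+1$. To see this, we show that it first comes within $5P$ of some $x_i$, or leaves the region, in the time $L_2^2$. If $Y\ge a_N+4P$ or $Y\le a_1-4P$, this follows from \eqref{Gam} and \eqref{d4}, as in Step 3. If $Y\in J_i$, then by \eqref{d3} it can stay in $J_i$ only if the Brownian increment lies in a deterministic interval of length $C\ell$. This has probability at most $C\ell/L_2$. Finally, by \eqref{d2}, a particle within $5P$ of $x_i$ is captured in unit time with probability at least $c$.

Considering the $T_0$ units of time preceding $t$, as in Step 3, we conclude that
\[
\omega(t)\le N\big(\beta^{-3p}+2T_0(\tau_1+\tau_2)+e^{-cL_2}\big)<\beta^{-p}.
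\]

\medskip
\emph{Step 5. The masses.} For $t\le1$, estimate \eqref{esc} gives $|\sigma_i|\le C\beta^{-p}$. Let $t\ge1$. We use Aronson's theorem \cite{Ar}: for a drift bounded by one and times at most one, the transition density has Gaussian upper and lower bounds with absolute constants. Since $|b|\le C\beta$, scaling and chaining over $O(\beta^2)$ steps give
\[
u\le C\beta\quad\text{everywhere},\qquad u\ge e^{-C\beta^2}\quad\text{for } |x-x_i|\le6P .
\]
Write $J_i=[y_0,y_1]$. Let $\pi(y)$ be the probability density on $J_i$ proportional to $e^{-\delta y}$, and put
\[
\tilde\sigma_i(t)=\int_{J_i}\pi(y)F(\Gamma(t)+y,t)\,dy-i=\sigma_i+O(\omega).
\]
Suppose that $\tilde\sigma_i\ge\delta(i(N-i)-\frac14)$ at some time. By \eqref{H} and $|\sigma_N|\le\omega$,
\[
m_i-m_{i+1}=2\sigma_i-\sigma_{i-1}-\sigma_{i+1}\ge\tfrac32\delta-C\omega .
\]
So $b-\Gamma'\ge\delta$ on $\Gamma+J_i$, by \eqref{d3}. Since $y_1-y_0\ge\beta^3/2$, we get
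\[
\tilde\sigma_i'\le\int_{J_i}\pi\,(u_x-\delta u)\,dy=\pi(y_0)\big(e^{-\delta(y_1-y_0)}u(\Gamma+y_1,t)-u(\Gamma+y_0,t)\big)<0 .
\]
Hence $\tilde\sigma_i$ never exceeds $\delta(i(N-i)-\frac14)$, and $\sigma_i<\delta\,i(N-i)$. The lower bound is obtained in the same way, with the weight $e^{\delta y}$. This proves \eqref{H}.

\medskip
\emph{Step 6. Dependence on $s$.} Let $v=\partial_su$ and $\xi=\partial_sq$, so that $\int(x-x_i)\chi_iv\,dx=m_i\xi_i$. Let $[\phi]_T$ be the supremum of $|\phi'|$ over the $2\delta$-neighborhoods of the points $x_i(T)$. We claim that, for smooth $\phi$ and $T\le t_*$,
\begin{equation}\label{lin}
\Big|\int\phi\,v(T)\,dx\Big|\le\big(C[\phi]_T+\beta^{-10}\|\phi\|_{W^{1,\infty}}\big)\,\xi^*(T).
\end{equation}
Let $\cN(t)$ be the supremum of $|\int\phi\,v(t)|$ over $\|\phi\|_{W^{1,\infty}}\le1$, and let $\cN_0(t)$ be the same supremum restricted to $[\phi]_t=0$. Everywhere, $|k*v|\le C\beta\cN$. If $x$ lies in the $i$th spike, then $k_{\rm s}(x-y)=\beta(y-x_i)\chi_i(y)+\beta\psi(y)$, where $[\psi]_t=0$ and $\|\psi\|_{W^{1,\infty}}\le C$. Hence
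\[
|k*v|\le C(\beta|\xi|+\beta\cN_0+\cN)\qquad\text{in the spikes}.
\]
Let $\|\phi\|_{W^{1,\infty}}\le1$, and solve $\cL\Phi=0$ for $t<T$ with $\Phi(T)=\phi$. Then
\begin{equation}\label{dual}
\int\phi\,v(T)\,dx=\sum_i\xi_i(0)\int\Phi_x(x,0)\varrho(x-x_i(0))\,dx+\int_0^T\!\!\int\Phi_x\,u\,(k*v)\,dx\,dt .
\end{equation}
We have $|\Phi|\le1$. The Duhamel formula on intervals of length $c\beta^{-2}$ gives $|\Phi_x|\le C\beta$. Moreover, $(\cL+b_x)\Phi_x=0$. By \eqref{d1}, \eqref{V} and the maximum principle in the tube $|x-x_i(t)|\le2\delta$,
\[
|\Phi_x|\le[\phi]_T\,e^{-\beta(T-t)/2}+C\beta e^{-\beta\delta^2/2}V .
\]
In the spikes, the last term is at most $\beta^{-p}$. The mass outside them is at most $\beta^{-p}$. So \eqref{dual} yields
\[
\Big|\int\phi\,v(T)\,dx\Big|\le C[\phi]_T\big(\xi^*+\cN_0^*+\beta^{-1}\cN^*\big)+\beta^{-20}(\xi^*+\cN^*).
\]
This gives first $\cN_0^*\le\beta^{-20}(\xi^*+\cN^*)$, then $\cN^*\le C\xi^*$, and then \eqref{lin}.

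\medskip
\emph{Step 7. Conclusion.} By \eqref{lin}, \eqref{H} and $|k*v|\le C\beta\xi^*$, we have $|\partial_sm_i|+|\partial_sE_i|\le C\beta^{-9}\xi^*$. Indeed, the test functions of $v$ which occur here are constant near each $x_j$ and are $O(\beta)$ in $W^{1,\infty}$. The remaining terms are integrals of $u$ outside the spikes.

Next, let $\|f\|_{W^{2,\infty}}\le C$. Estimate \eqref{lin} with $\phi=f-\sum_jf'(x_j)(x-x_j)\chi_j$ gives
\begin{equation}\label{taylor}
\int fv\,dx=\sum_jf'(x_j)\xi_j+O(\delta)\xi^* .
\end{equation}
By \eqref{H}, the first double integral in \eqref{centre} equals
\[
\sum_{j,l}\chi_i(x_j)\hat k(x_j-x_l)+O(\delta)=\sum_{l\ne i}k_{il}(q_i-q_l)+O(\delta).
\]
Its $s$-derivative is $\int fv\,dx$, where $f(x)=\int\big(\chi_i(x)\hat k(x-y)+\chi_i(y)\hat k(y-x)\big)u(y)\,dy$. By \eqref{taylor} and \eqref{H}, this equals $\partial_s\sum_{l\ne i}k_{il}(q_i-q_l)+O(\delta)\xi^*$. Thus $|e|\le C\delta$ and $|\partial_se|\le C\delta\xi^*$, which is \eqref{err} if $\delta$ is small.

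Proposition \ref{p:ode} now provides $s$ for which \eqref{track} holds for all $t_*$. For the corresponding solution, \eqref{H} holds for all $t\ge0$. The bounds $\omega_n\le L_n^{-p}$ prove Theorem \ref{thmB}. \qed

\end{document}
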